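# Long runs of the 2-Opt heuristic on random Euclidean instances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the longest sequence of improving steps of the 2-Opt heuristic for the travelling salesman problem. For $n$ uniform points in the unit square, we prove that it has at least $n^{3-o(1)}$ steps with high probability. The subquadratic behaviour seen in experiments therefore cannot be explained by a bound valid for all pivot rules. The exponent $3$ is exact among sequences in which no step involves two nearby points. We also show that the smoothed complexity of 2-Opt under Gaussian noise of standard deviation $\sigma$ grows like $\sigma^{-2}$, which matches the dependence on $\sigma$ in the upper bound of Manthey and van Rhijn.

## 1. Introduction and statement of the main results

### 1.1. Introduction

This paper is mostly about lower bounds for the number of steps of a local search on random point sets. We prove one deterministic theorem and apply it to two kinds of instances, uniform and perturbed. We first describe the algorithm and what is known in each case.

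**The 2-Opt heuristic.** The algorithm starts from a tour through $n$ points of $\mathbb R^d$, called cities. It repeatedly replaces two edges by two others so as to get a shorter tour. A pivot rule decides which improvement to make when there are several. A sequence of improvements is called a run, and $L$ denotes the largest number of steps in a run.

In the worst case $L$ is exponential in $n$. This was shown by Lueker [7] for general edge lengths and by Englert, Röglin and Vöcking [3] in the Euclidean plane. In experiments the number of steps is clearly subquadratic (see Johnson and McGeoch [5]).

**Uniform random cities.** The classical attempt to explain this discrepancy is to bound $L$ for independent uniform cities in $[0,1]^2$. Kern [6] proved that $L=O(n^{16})$ with high probability. Chandra, Karloff and Tovey [2] proved that $E(L)=O(n^{10}\log n)$. Englert, Röglin and Vöcking [3] obtained $E(L)=O(n^{13/3}\log n)$, and they pointed out the gap that remains with the experiments. This leaves open whether the gap can be closed, that is, whether $L$ is subquadratic. We know of no superlinear lower bound for this model in the literature.

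We answer the question in the negative: with high probability,
$$n^{3-o(1)}\le L\le n^{4+o(1)}.$$
The lower bound holds from a random initial tour. There are also nearly optimal tours from which one can still make $n^{5/2-o(1)}$ steps. We do not determine the exponent of $L$ itself, but we show that $3$ is the exact exponent for runs whose steps involve no two nearby cities.

**Perturbed instances.** In the smoothed analysis of Spielman and Teng [10], an adversary places the cities, and each city is then moved by Gaussian noise of standard deviation $\sigma$. Bounds on $E(L)$ that are polynomial in $n$ and $1/\sigma$ were proved in [3] and by Manthey and Veenstra [9]. The best ones are due to Manthey and van Rhijn [8]. For fixed $d\ge2$ and $\sigma\le(n\log n)^{-1/2}$, they give $E(L)=O(n^{13/3}\sigma^{-2})$.

We prove that the power of $\sigma$ is optimal in every dimension. In the plane our lower bound is $n^{3-o(1)}\sigma^{-2}$.

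### 1.2. Some notation

The dimension $d\ge2$ is fixed throughout, and $|xy|$ is the Euclidean distance between $x$ and $y$. "With high probability" means with probability tending to $1$ as $n\to\infty$.

A *tour* is a Hamiltonian cycle on a finite set of cities. Once it is oriented, $x^+$ denotes the successor of $x$. If $x,x^+,y,y^+$ are distinct, replacing the edges $xx^+$ and $yy^+$ by $xy$ and $x^+y^+$ gives another tour. This operation is a *2-change*, and its *gain* is
$$|xx^+|+|yy^+|-|xy|-|x^+y^+|.$$
A *run* is a sequence of successive 2-changes with positive gains. It is *$\rho$-separated* if, in each step, the four cities are at mutual distances at least $\rho$. The number $L$ is the maximal number of steps of a run, over all initial tours.

### 1.3. Uniform random cities

Let $X_1,\dots,X_n$ be independent and uniform in $[0,1]^d$.

**Theorem 1.1.** *With high probability, both of the following hold.*

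1. *There is a run which starts from the tour $(X_1,\dots,X_n)$ and has at least $n^{1+2/(d-1)}(\log n)^{-80}$ steps.*
2. *There is a run which starts from a tour of length at most $1+1/\log n$ times the optimum and has at least $n^{1-1/d+2/(d-1)}(\log n)^{-80}$ steps.*

**Remarks.**

1. For $d=2$ the two exponents are $3$ and $5/2$.
2. The power of the logarithm has not been optimized, and the bounds are only of asymptotic interest.
3. The runs are chosen adversarially. The theorem says nothing about any of the usual pivot rules. It shows that, in the plane, a proof of subquadratic behaviour from a random initial tour has to use the rule.

**Theorem 1.2.** *Assume $d=2$ and let $\delta>0$. With high probability, for all $\rho\in(0,1]$, every $\rho$-separated run has at most $n^{3+\delta}/\rho$ steps. Moreover, with high probability:*

1. *$L\le n^{4+\delta}$;*
2. *the longest $(\log n)^{-12}$-separated run has between $n^{3-\delta}$ and $n^{3+\delta}$ steps.*

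Theorem 1.1 is proved in Section 3 and Theorem 1.2 in Section 4.

### 1.4. Perturbed instances

We treat the Gaussian model of [8, 9] and the model with bounded densities of [3].

**Theorem 1.3.** *Let $A>0$. For all large enough $n$, the following hold.*

1. *Let $\sigma\in[n^{-A},1]$. There are $y_1,\dots,y_n\in[0,1]^d$ such that, if the cities are independent with laws $\mathcal N(y_i,\sigma^2I_d)$, then with probability at least $1-1/n$,*
$$L\ge n^{1+2/(d-1)}\,\sigma^{-2}(\log n)^{-80}.$$
2. *Let $\phi\in[1,n^A]$. There are densities $f_1,\dots,f_n:[0,1]^d\to[0,\phi]$ such that, if the cities are independent with these densities, then with probability at least $1-1/n$,*
$$L\ge n\,(n\phi)^{2/(d-1)}(\log n)^{-80}.$$

**Remarks.**

1. Since $A$ is arbitrary, no bound $E(L)=O(n^C\sigma^{-s})$ with $s<2$ can hold, whatever $C$ is. Together with [8], this identifies $2$ as the exponent of $1/\sigma$.
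2. In the plane, the second bound is $n^3\phi^2$ up to logarithms. The upper bound of [3] is $n^{13/3}\phi^{8/3}$ up to logarithms.

We prove this theorem in Section 3.

### 1.5. Cities in prescribed thin boxes

All our lower bounds come from the next result, which involves no randomness.

**Theorem 1.4.** *There is $h_0>0$, depending only on $d$, with the following property. Let $0<h\le h_0$ and $\eta=1/\log(1/h)$. There are an integer $m$ with $3m\le\eta^{-3}$ and translates $B_1,\dots,B_{3m}$ of the box $[0,\eta^{12})\times[0,h)^{d-1}$ such that:*

1. *the boxes lie in $[0,1/4]\times[0,1/8]^{d-1}$, and their projections on the first axis are at mutual distances at least $\eta^{12}$;*
2. *if a tour contains cities $z_v\in B_v$, $1\le v\le3m$, and if $z_{3i-1}$ is adjacent in the tour to $z_{3i-2}$ and $z_{3i}$ for all $i\le m$, then there is a run from this tour with at least $\eta^{25}h^{-2}$ steps, each of which involves only cities among the $z_v$.*

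**Remark.** In the plane, $n$ uniform cities can be found in such boxes when $h$ is slightly larger than $1/n$. One copy of the construction then gives almost $n^2$ steps, and almost $n$ disjoint copies fit in the square.

## 2. Proof of Theorem 1.4 (thin boxes)

### 2.1. Some further notation

In this section $\eta$ is assumed to be small enough, depending only on $d$. We first work with the second order approximation to the length of nearly horizontal edges.

A *site* is a point $(x,y)$ with $x\in\{0,1,2,3\}$ and $y\in\mathbb R$. We call $x$ its *column* and $y$ its *height*. It is a *left* site if $x\le1$ and a *right* site otherwise. A *link* is a pair $(a,b)$ made of a left site $a=(x,y)$ and a right site $b=(x',y')$. Its cost is
$$c(a,b)=\frac{(y'-y)^2}{2(x'-x)}.$$
We extend $c$ linearly to formal integer combinations of links.

For left sites $a\ne a'$ and right sites $b\ne b'$, we define the *swap*
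$$S=[a,a';b,b']=(a,b')+(a',b)-(a,b)-(a',b').$$
It *consumes* $S^+=(a,b')+(a',b)$ and *produces* the other two links. Its *gain* is $c(S)$. Swaps are additive:
$$[a,a';b,b'']=[a,a';b,b']+[a,a';b',b''],\tag{1}$$
and likewise in the two left sites. A swap is *admissible* if its gain is at least $\eta^3$ and its sites have heights in $[-\eta^{-2},\eta^{-2}]$.

Let $I$ be a vertical segment of length $u$ in a left column $x$, with lower end $a$ and upper end $a'$. For a right site $b$, let $s(b)$ be the slope of the line from the midpoint of $I$ to $b$. Expanding the squares gives $c(a,b)-c(a',b)=u\,s(b)$. Hence
$$c([a,a';b,b'])=u\,\bigl(s(b')-s(b)\bigr).\tag{2}$$
Let $J$ be a vertical segment of length $v$ in a right column $x'$, with lower end $b$ and upper end $b'$. We write $[I,J]=[a,a';b,b']$. By (2),
$$c([I,J])=\frac{uv}{x'-x}.\tag{3}$$
By (1), $[I,J]$ is additive when $I$ or $J$ is cut into pieces. When $I$ and $J$ lie in columns $0$ and $3$ and have midpoints of height $0$, we write $Q(u,v)$ for $[I,J]$.

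The reflection $x\mapsto3-x$ exchanges left and right and preserves costs. We use this symmetry several times.

### 2.2. Proof of a key identity

Set $\lambda=(1-\eta)^2/2$. This subsection establishes the following decomposition.

**Proposition 2.1.** *There are admissible swaps $R_1,\dots,R_p$, with $p\le1/\eta$, such that*
$$Q(1,1)=4\,Q(\lambda,\lambda)+R_1+\dots+R_p.\tag{4}$$

**Ideas of the proof of Theorem 1.4 using Proposition 2.1.** Given a stock of spare links, (4) allows one swap to be replaced by four copies of a smaller swap and a few others. The stock is restored at the end, so it can be used again. After $j$ iterations we have $4^j$ swaps at heights of order $\lambda^j$, and we have only needed $j$ stocks. Since $\lambda$ is close to $1/2$, a vertical precision $h$ gives almost $h^{-2}$ swaps. Very little horizontal precision is needed, because the first order terms in the Euclidean lengths cancel exactly.

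A recursion in which each level triggers the next one several times is also the principle of the exponential examples in [3] and [7]. Here only the heights are rescaled, and almost all of the gain is passed on to the next level.

The main step is to change the proportions of $[I,J]$ while losing almost none of its gain. Let $\theta=1-\eta^2$.

**Lemma 2.2.** *Let $I$ and $J$ be vertical segments in columns $0$ and $3$, whose midpoints have heights in $[-1,1]$. Assume that their lengths satisfy $u,v\le10/\eta$ and $uv\ge1/100$. Let $I'$ and $J'$ be the vertical segments with the same midpoints and with lengths*
$$\left(\tfrac34\theta^2u,\ \tfrac43\theta^2v\right)\qquad\text{or}\qquad\left(\tfrac43\theta^2u,\ \tfrac34\theta^2v\right).$$
*Then $[I,J]-[I',J']$ is a sum of $8$ admissible swaps.*

*Proof.* We begin with an elementary operation. Consider any swap $[I,J]=[a,a';b,b']$, with $I$ in column $x$ and $J$ of length $v$ in column $x'$. Let $\ell$ be the line through the two midpoints, and let $\tilde x$ be the other right column. Let $\tilde J$ be the vertical segment in column $\tilde x$ with midpoint on $\ell$ and with length
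$$\theta v\,\frac{\tilde x-x}{x'-x}.$$
Denote its lower and upper ends by $\tilde b$ and $\tilde b'$. By (1),
$$[I,J]=[a,a';b,\tilde b]+[I,\tilde J]+[a,a';\tilde b',b'].$$
The intervals of slopes $[s(b),s(b')]$ and $[s(\tilde b),s(\tilde b')]$ have the same centre, and the second is $\theta$ times as long as the first. By (2), the three terms therefore carry the fractions $\eta^2/2$, $\theta$ and $\eta^2/2$ of the gain of $[I,J]$.

We have thus moved $J$ to the other right column, with a remainder of two swaps. By symmetry, $I$ can be moved to the other left column in the same way. The line $\ell$ does not change in either case.

We now make four such moves, starting from the segments of the lemma.

| Columns | Left length | Right length |
|---|---|---|
| $0,\ 3$ | $u$ | $v$ |
| $0,\ 2$ | $u$ | $\frac23\theta v$ |
| $1,\ 2$ | $\frac12\theta u$ | $\frac23\theta v$ |
| $1,\ 3$ | $\frac12\theta u$ | $\frac43\theta^2v$ |
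| $0,\ 3$ | $\frac34\theta^2u$ | $\frac43\theta^2v$ |

The midpoints stay on $\ell$, so the last row is $[I',J']$. Each of the eight remaining swaps has gain at least $(\eta^2/2)\,\theta^3uv/3\ge\eta^3$. All heights are at most $1+10/\eta\le\eta^{-2}$ in absolute value. This proves the first case, and the second follows by symmetry. ∎

Let $k$ be the least integer such that $q=(3/4)^k\le\eta/4$. Then $1/q\le10/\eta$ and $k=O(\log(1/\eta))$. In particular,
$$\theta^{4k}\ge1-\eta/4.\tag{5}$$

**Lemma 2.3.** *Let $u,v\in[1/4,1]$. Each of*
$$Q(u,v)-2\,Q\bigl((1-\eta)u/2,\ (1-\eta)v\bigr)\qquad\text{and}\qquad Q(u,v)-2\,Q\bigl((1-\eta)u,\ (1-\eta)v/2\bigr)$$
*is a sum of $24k+8$ admissible swaps.*

*Proof.* By symmetry, it is enough to treat the first expression. We apply the first case of Lemma 2.2 $k$ times to $Q(u,v)$. Up to $8k$ admissible swaps, this gives $Q(q\theta^{2k}u,\ q^{-1}\theta^{2k}v)$.

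We cut the left segment into two halves. Their midpoints have heights at most $\eta u/16$ in absolute value. To each of the two resulting swaps we apply the second case of Lemma 2.2 $k$ times. In all these applications, the lengths are at most $1/q$ and their product is at least $\theta^{8k}uv/2\ge1/100$, as required.

Up to $8k$ admissible swaps each, the two halves have become swaps $[I,J]$ of the following form. The segment $I$ has length $\theta^{4k}u/2$, and its midpoint has height at most $\eta u/16$ in absolute value. The segment $J$ has length $\theta^{4k}v$, and its midpoint has height $0$.

Write $Q((1-\eta)u/2,(1-\eta)v)=[I_0,J_0]$. By (5), $I$ consists of $I_0$ and of two end pieces $I_\pm$ of length at least $\eta u/8$. Similarly, $J$ consists of $J_0$ and of two end pieces $J_\pm$ of length at least $3\eta v/8$. Thus
$$[I,J]=[I_0,J_0]+[I_-,J]+[I_+,J]+[I_0,J_-]+[I_0,J_+].$$
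By (3), the last four swaps have gain at least a constant times $\eta$, so they are admissible. The total number of admissible swaps is $8k+2(8k+4)$. ∎

*Proof of Proposition 2.1.* Apply the first part of Lemma 2.3 to $Q(1,1)$. Then apply the second part to each of the two copies of $Q((1-\eta)/2,1-\eta)$. This gives (4) with $p=3(24k+8)\le1/\eta$. ∎

### 2.3. Proof of Theorem 1.4

Let $N$ be the largest integer such that $\eta^{12}\lambda^N\ge h$. For small $h$ we have $0\le N\le2/\eta$, so $(1-\eta)^{2(N+1)}$ is bounded below by a positive constant. By maximality of $N$,
$$2^{N+1}=(1-\eta)^{2(N+1)}\lambda^{-(N+1)}\ge(1-\eta)^{2(N+1)}\eta^{12}/h.$$
Therefore
$$4^N\ge\eta^{25}h^{-2}.\tag{6}$$

For a swap $S$, let $S^{(j)}$ be obtained by multiplying all heights by $\lambda^j$. We call $S^{(j)}$ *legal* if $S$ is admissible and $0\le j\le N$. A *state* is a combination of links with nonnegative integer coefficients, and states are compared coefficientwise. A swap $S$ can be *performed* in a state $\mu$ if $\mu\ge S^+$. The new state is then $\mu-S$.

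**Lemma 2.4.** *There is a state made of $m$ links, counted with multiplicity, from which at least $4^N$ legal swaps can be performed in succession. Here $3m\le\eta^{-3}$, and all sites have heights in $[-\eta^{-2},\eta^{-2}]$.*

*Proof.* Let $Q_j=Q(\lambda^j,\lambda^j)$. Rescaling the heights in (4) gives
$$Q_j=4Q_{j+1}+R_1^{(j)}+\dots+R_p^{(j)}.\tag{7}$$
Let $\Sigma_j$ be the sum of the links consumed by the $p+4$ swaps on the right-hand side. Set $\mu_j=\Sigma_j+\dots+\Sigma_{N-1}$ and $\mu_N=0$.

We claim that from any state $\mu\ge Q_j^++\mu_j$ one can reach $\mu-Q_j$ by at least $4^{N-j}$ legal swaps. We argue by downward induction on $j$. For $j=N$ we perform $Q_N$, which is legal because $Q(1,1)$ is admissible.

Let $j<N$. We subtract the $p+4$ terms on the right-hand side of (7) one after the other. When we come to a term $S$, the earlier terms have removed at most their own shares of $\Sigma_j$. The current state is therefore at least $S^++\mu_{j+1}$. If $S$ is one of the $R_i^{(j)}$, we perform it. If $S=Q_{j+1}$, we subtract it by means of the induction hypothesis. By (7) the final state is $\mu-Q_j$, and we have used at least $4\cdot4^{N-j-1}$ swaps. This proves the claim.

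The required state is $Q_0^++\mu_0$. It has $m=2+2N(p+4)=O(\eta^{-2})$ links. ∎

*Proof of Theorem 1.4.* Let $(a_i,b_i)$, $1\le i\le m$, be the links of the state given by Lemma 2.4. We attach the site $a_i$ to the indices $3i-2$ and $3i$, and the site $b_i$ to the index $3i-1$. If $(x,y)$ is the site attached to $v$, we set
$$B_v=\Bigl(\frac x{16}+2v\eta^{12},\ \frac1{16}+\eta^6y,\ 0,\dots,0\Bigr)+[0,\eta^{12})\times[0,h)^{d-1}.$$
As $(2v+1)\eta^{12}\le3\eta^9$ and $\eta^6|y|\le\eta^4$, the first item of the theorem holds.

Consider a tour as in the second item. The city $z_v$ inherits the site attached to $v$. The cities $z_v$ form $m$ disjoint triples of consecutive cities. In each triple the two outer cities have the same left site and the middle city has a right site. Each triple thus defines a link, and the tour defines a state.

We show that each legal swap that can be performed in this state can be carried out by two 2-changes with positive gains, after which the cities again form such triples. The theorem then follows from Lemma 2.4 and (6).

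*The two 2-changes.* Let the swap be $[a,a';b,b']$. The tour reads
$$\dots,\ r,\,t,\,\bar r,\ \dots,\ r',\,t',\,\bar r',\ \dots$$
where $r$ and $\bar r$ have site $a$, the city $t$ has site $b'$, the cities $r'$ and $\bar r'$ have site $a'$, and $t'$ has site $b$. We first replace $rt$ and $t'\bar r'$ by $rt'$ and $t\bar r'$. This gives
$$\dots,\ r,\,t',\,r',\ \dots,\ \bar r,\,t,\,\bar r',\ \dots$$
We then replace $t'r'$ and $\bar rt$ by $t'\bar r$ and $r't$. This gives
$$\dots,\ r,\,t',\,\bar r,\ \dots,\ r',\,t,\,\bar r',\ \dots$$
The middle cities have been exchanged, so the new state is the required one. Each of the two 2-changes removes edges with sites $(a,b')$ and $(a',b)$, and adds edges with sites $(a,b)$ and $(a',b')$.

*Their gains.* Write the swap as $S^{(j)}$, with $S$ admissible and $j\le N$. Let $\omega=\eta^6\lambda^j$, so that $\omega\le\eta^6$ and $h\le\eta^6\omega$. Consider one of the edges involved. It joins a city $z$ with left site $(x,\lambda^jy)$ to a city $z'$ with right site $(x',\lambda^jy')$, where $|y|,|y'|\le\eta^{-2}$. Write $z'-z=(\xi,\zeta)\in\mathbb R\times\mathbb R^{d-1}$. With implied constants depending only on $d$,
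$$\xi=\frac{x'-x}{16}+O(\eta^9),\qquad|\zeta|^2=\omega^2(y'-y)^2+O(\omega^2\eta^4).$$
In particular $|\zeta|^2=O(\omega^2\eta^{-4})$ and $|\zeta|^4=O(\omega^2\eta^4)$. Hence
$$|zz'|=\xi+\frac{|\zeta|^2}{2\xi}+O(|\zeta|^4)=\xi+16\,\omega^2\,\frac{(y'-y)^2}{2(x'-x)}+O(\omega^2\eta^4).$$
In each of our 2-changes, the removed edges and the added edges match the same two left cities with the same two right cities. The terms $\xi$ therefore cancel exactly. The gain is
$$16\,\omega^2c(S)+O(\omega^2\eta^4).$$
Since $c(S)\ge\eta^3$, it is positive for small $\eta$. ∎

## 3. Proofs of Theorems 1.1 and 1.3 (lower bounds)

Both proofs use the same family of boxes. Fix $A\ge0$, let $\sigma\in[n^{-A},1]$, and set
$$h=\sigma\left(\frac{(\log n)^{18}}n\right)^{1/(d-1)}.$$
For large $n$, Theorem 1.4 applies and $\eta\ge1/((A+1)\log n)$. Below, $\kappa$ denotes positive constants that depend only on $d$ and $A$.

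Let $W$ be the set of vectors $(0,hi_2,\dots,hi_d)$, where the $i_l$ are integers with $0\le i_l<\lfloor\sigma/(8h)\rfloor$. Then
$$\kappa\,n(\log n)^{-18}\le\operatorname{card}W\le n(\log n)^{-18}.$$
The boxes $B_v+w$, for $v\le3m$ and $w\in W$, are pairwise disjoint and lie in $[0,1/4]^d$. For large $n$ there are at most $n$ of them.

Suppose that a city $z_{v,w}$ has been chosen in each box $B_v+w$. We say that a tour is *prepared for $w$* if $z_{3i-1,w}$ is adjacent to $z_{3i-2,w}$ and $z_{3i,w}$ for all $i\le m$.

**Lemma 3.1.** *From a tour prepared for $M$ elements of $W$, there is an $\eta^{12}$-separated run with at least*
$$\kappa\,M\,n^{2/(d-1)}\sigma^{-2}(\log n)^{-61}$$
*steps. If $M=\operatorname{card}W$ and $n$ is large, this is at least $n^{1+2/(d-1)}\sigma^{-2}(\log n)^{-80}$.*

*Proof.* Apply Theorem 1.4, translated by $w$, to each of the $M$ elements in turn. The run for $w$ only changes edges between cities $z_{v,w}$, so the tour stays prepared for the elements not yet used. The separation comes from the first item of that theorem. The total number of steps is at least $M\eta^{25}h^{-2}$, and $h^{-2}\ge\sigma^{-2}n^{2/(d-1)}(\log n)^{-36}$. ∎

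*Proof of Theorem 1.1.* Take $A=0$ and $\sigma=1$. Let $F=[3/4,1]^d$. Fix one of the boxes. For $i\le n/3$, consider the event that $X_{3i-1}$ lies in this box while $X_{3i-2}$ and $X_{3i}$ lie in $F$. These events are independent, and each has probability
$$4^{-2d}\eta^{12}h^{d-1}\ge\kappa(\log n)^6/n.$$
Thus, with probability at least $1-n\exp(-\kappa(\log n)^6)$, every box $B_v+w$ contains a city $z_{v,w}$ whose two neighbours in the tour $(X_1,\dots,X_n)$ lie in $F$. We work on this event.

*Proof of item 1.* We prepare the tour by means of 2-changes with positive gains. The cubes $[0,1/4]^d$ and $F$ have diameter $\sqrt d/4$ and are at distance $\sqrt d/2$. Hence a 2-change with $x,y\in[0,1/4]^d$ and $x^+,y^+\in F$ has positive gain.

Let $(r,t,\bar r)$ be a triple that has to be made consecutive, and assume that all neighbours of its three cities lie in $F$. We replace $rr^+$ and $tt^+$ by $rt$ and $r^+t^+$. We then orient the new tour so that $t^+\in F$, and we replace $tt^+$ and $\bar r\bar r^+$ by $t\bar r$ and $t^+\bar r^+$. The triple is now consecutive, and the neighbours of the other chosen cities have not changed.

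After treating all triples in this way, we have a tour prepared for every $w\in W$. Lemma 3.1 concludes.

*Proof of item 2.* Select $M=\lfloor n^{1-1/d}(\log n)^{-5}\rfloor$ elements of $W$. They account for at most $M(\log n)^3$ cities. Remove these cities from an optimal tour, which does not increase its length. Reinsert them, triple after triple, between two consecutive remaining cities. The resulting tour is prepared for the selected elements. Its length exceeds the optimum by at most
$$\sqrt d\,\bigl(M(\log n)^3+1\bigr)=o\bigl(n^{1-1/d}/\log n\bigr).$$
By the theorem of Beardwood, Halton and Hammersley [1], the optimal length divided by $n^{1-1/d}$ converges almost surely to a positive constant. So the tour has the required length with high probability, and Lemma 3.1 gives the run. ∎

*Proof of Theorem 1.3.* If every box contains a city, some tour is prepared for all $w\in W$, and Lemma 3.1 applies. We split the cities into $3m$ groups, indexed by $v$, each of size at least $\lfloor n\eta^3\rfloor$. We shall choose the laws so that, for all $w\in W$, a city of group $v$ falls in $B_v+w$ with probability at least
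$$\kappa\,\eta^{12}(h/\sigma)^{d-1}=\kappa\,\eta^{12}(\log n)^{18}/n.\tag{8}$$
The probability that some box is empty is then at most $n\exp(-\kappa(\log n)^3)$, which is at most $1/n$ for large $n$.

*Proof of item 1.* Let $o_v$ be the corner of $B_v$ with the smallest coordinates. We take $y_i=o_v$ for all cities of group $v$. The intersection of $B_v+w$ with $o_v+[0,\sigma]^d$ has volume at least $\sigma\eta^{12}h^{d-1}$. On this set the Gaussian density is at least $\kappa\sigma^{-d}$. This gives (8).

*Proof of item 2.* Take $\sigma=\phi^{-1/(d-1)}$. The union over $w$ of the boxes $B_v+w$ lies in a set $[0,1]\times K_v$, where $K_v\subset[0,1]^{d-1}$ is a cube of side $\sigma$. We let the cities of group $v$ be uniform on this set. Their density there is $\phi$, and (8) holds. ∎

## 4. Proof of Theorem 1.2 (upper bound)

Here $d=2$. We show that the 2-changes with very small gain form clusters of bounded size. The idea of considering several steps that share edges comes from Englert, Röglin and Vöcking, who used pairs of steps in [3] and longer sequences, for independent edge lengths, in [4].

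Let $0<\varepsilon\le1/2$. A *quadrangle* is a cyclic sequence $(p_1,p_2,p_3,p_4)$ of distinct points. Its *sides* are the four pairs of consecutive points. We call it *flat* if
$$\bigl|\,|p_1p_2|-|p_2p_3|+|p_3p_4|-|p_4p_1|\,\bigr|\le\varepsilon\min_{i\ne j}|p_ip_j|.$$
A 2-change is called flat if the quadrangle $(x,x^+,y^+,y)$ is flat. The sides of this quadrangle are the four edges involved, and the alternating sum above is the gain.

**Lemma 4.1.** *There is an absolute constant $C$ such that, for points of $[0,1]^2$:*

1. *if distinct $p_1,p_2,p_3$ are fixed and $p_4$ is uniform, the quadrangle is flat with probability at most $C\sqrt\varepsilon$;*
2. *if distinct $p_1,p_2$ are fixed and $p_3,p_4$ are independent and uniform, it is flat with probability at most $C\varepsilon\log(1/\varepsilon)$.*

*Proof.* Fix $p_1,p_2,p_3$ and let $s=|p_1p_3|$. We use the elliptic coordinates $\tau\ge0$ and $\nu\in[0,\pi]$ of a point $z$, given by
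$$|zp_1|+|zp_3|=s\cosh\tau,\qquad|zp_1|-|zp_3|=s\cos\nu.$$
On each side of the line $p_1p_3$, the area element is $\frac{s^2}4(\cosh^2\tau-\cos^2\nu)\,d\tau\,d\nu$. In the square we have $s\cosh\tau\le2\sqrt2$. Since $\int_0^T\cosh^2\tau\,d\tau\le\cosh^2T$, the coordinate $\nu$ of $p_4$ has a density bounded by $4$.

Let $\nu_0$ be the coordinate of $p_2$, let $t=|\nu-\nu_0|/2$, and let $r$ be the least distance among $p_1,p_2,p_3$. Flatness implies
$$2\sin t\,\sin\frac{\nu+\nu_0}2=|\cos\nu-\cos\nu_0|\le\frac{\varepsilon r}s.$$
We have $\sin\frac{\nu+\nu_0}2\ge\sin t$ and, by concavity, $\sin\frac{\nu+\nu_0}2\ge\frac12\sin\nu_0$. Let $\beta\in[0,\pi]$ be the angle at $p_2$ of the triangle $p_1p_2p_3$. The law of cosines gives
$$s\sin\nu_0=2\sqrt{|p_1p_2|\,|p_2p_3|}\,\sin(\beta/2)\ge2r\sin(\beta/2).$$
Flatness thus implies both $2\sin^2t\le\varepsilon$ and $2\sin t\,\sin(\beta/2)\le\varepsilon$. Its probability is at most a constant times $\min(\sqrt\varepsilon,\varepsilon/\beta)$, which proves the first item.

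When $p_3$ is uniform, $\beta$ has a density bounded by $2$. Integrating the last bound over $\beta$ gives the second item. ∎

From now on $\varepsilon=n^{-2-\delta/2}$. On the set of pairs of cities, consider the equivalence relation generated by being sides of a common flat quadrangle. We call its classes *clusters*. A cluster *touches* the cities that belong to its pairs.

**Lemma 4.2.** *Let $K>2+8/\delta$ be an integer. With high probability, every cluster touches fewer than $K$ cities.*

*Proof.* Suppose that a cluster touches at least $K$ cities. We explore it, starting from the set $V$ of the two cities of one of its pairs. As long as $V$ misses a city touched by the cluster, some flat quadrangle of the cluster has a side within $V$ and a vertex outside $V$. We add its vertices to $V$. There are either one new vertex or two consecutive new vertices. We stop when $V$ has $K$ or $K+1$ elements.

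Up to the names of the cities, the number of such explorations is bounded in terms of $K$. For each of them, we sum over the names and reveal the positions in the order of exploration. The first pair contributes a factor $n^2$. By Lemma 4.1, a step with one new city contributes at most $Cn\sqrt\varepsilon=Cn^{-\delta/4}$. A step with two new cities contributes at most $Cn^2\varepsilon\log(1/\varepsilon)=O(n^{-\delta/2}\log n)$. The probability that such an exploration exists is therefore
$$O\Bigl(n^2\bigl(n^{-\delta/4}\log n\bigr)^{K-2}\Bigr),$$
which tends to $0$. ∎

*Proof of Theorem 1.2.* We work on the event of Lemma 4.2. Consider a $\rho$-separated run, and let $N'$ be the number of its steps that are not flat. Each of them has gain larger than $\varepsilon\rho$, and every tour has length at most $\sqrt2\,n$. Hence
$$N'\le\frac{\sqrt2\,n}{\varepsilon\rho}.$$

The *trace* of a tour on a cluster is the set of its edges that belong to the cluster. It takes at most $2^{K^2}$ values. A flat step changes the trace on exactly one cluster, and it strictly decreases the total length of that trace.

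For a given cluster, cut the run at the non-flat steps that change its trace. Each piece contains fewer than $2^{K^2}$ flat steps acting on that cluster. The first piece contains none unless the initial trace is nonempty, which happens for at most $n$ clusters. A non-flat step changes at most four traces. The total number of steps is therefore at most
$$N'+2^{K^2}(n+4N')=O\bigl(n^{3+\delta/2}/\rho\bigr),$$
uniformly in $\rho\in(0,1]$. This proves the first assertion.

The probability that two cities are within distance $n^{-1-\delta/2}$ of each other is $O(n^{-\delta})$. With high probability, every run is thus $n^{-1-\delta/2}$-separated. Item 1 follows from the first assertion applied with $\delta/2$.

The upper bound in item 2 follows in the same way. For the lower bound, the proof of Theorem 1.1 provides, with high probability, a tour prepared for all $w\in W$, with $\eta\ge1/\log n$. By Lemma 3.1, there is a $(\log n)^{-12}$-separated run from this tour with at least $n^3(\log n)^{-80}$ steps. ∎

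## References

[1] Beardwood, J., Halton, J. H. and Hammersley, J. M. (1959). The shortest path through many points. *Proc. Cambridge Philos. Soc.* **55** 299–327.

[2] Chandra, B., Karloff, H. and Tovey, C. (1999). New results on the old $k$-opt algorithm for the traveling salesman problem. *SIAM J. Comput.* **28** 1998–2029.

[3] Englert, M., Röglin, H. and Vöcking, B. (2014). Worst case and probabilistic analysis of the 2-Opt algorithm for the TSP. *Algorithmica* **68** 190–264. Corrected version: arXiv:2302.06889.

[4] Englert, M., Röglin, H. and Vöcking, B. (2016). Smoothed analysis of the 2-Opt algorithm for the general TSP. *ACM Trans. Algorithms* **13**.

[5] Johnson, D. S. and McGeoch, L. A. (1997). The traveling salesman problem: a case study. In *Local Search in Combinatorial Optimization* (E. Aarts and J. K. Lenstra, eds.) 215–310. Wiley, Chichester.

[6] Kern, W. (1989). A probabilistic analysis of the switching algorithm for the Euclidean TSP. *Math. Programming* **44** 213–219.

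[7] Lueker, G. S. (1975). Unpublished manuscript, Princeton University. Cited in [3].

[8] Manthey, B. and van Rhijn, J. (2022). Improved smoothed analysis of 2-Opt for the Euclidean TSP. arXiv:2211.16908.

[9] Manthey, B. and Veenstra, R. (2013). Smoothed analysis of the 2-Opt heuristic for the TSP: polynomial bounds for Gaussian noise. In *Algorithms and Computation (ISAAC 2013)*. Springer, Berlin.

[10] Spielman, D. A. and Teng, S.-H. (2004). Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time. *J. ACM* **51** 385–463.
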